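\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Functions of degree $4e$ not APN infinitely often]
{A short proof of Caullery's theorem on functions of degree $4e$
not APN infinitely often}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caullery proved that a polynomial of degree $4e$ over $\F_{2^m}$ is APN over
only finitely many extensions, provided that $e>3$ and that the plane curve
attached to $x^e$ is absolutely irreducible. We give a short proof of this
theorem. Its only non-elementary ingredient is the Lang--Weil estimate.
\end{abstract}

\maketitle

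\section{Introduction}

Let $q=2^m$. A polynomial $f\in\F_q[x]$ is \emph{almost perfect nonlinear}
(APN) on a finite extension $K$ of $\F_q$ if, whenever $a,b\in K$ and
$a\neq0$, the equation
\[
f(x+a)+f(x)=b
\]
has no more than two solutions in $K$. These functions matter in the design of
S-boxes because they resist differential cryptanalysis (Nyberg
\cite{Nyberg}). One calls $f$ \emph{exceptional APN} if it is APN on
infinitely many extensions of $\F_q$.

The Gold functions $x^{2^i+1}$ and the Kasami functions $x^{4^i-2^i+1}$ are
exceptional APN over $\F_2$, and Hernando and McGuire \cite{HM} showed that no
other monomial of odd degree is. For polynomials, the expected answer is stated
in terms of the equivalence of Carlet, Charpin and Zinoviev \cite{CCZ}: two
functions on $K$ are \emph{CCZ-equivalent} if an $\F_2$-affine permutation of
$K^2$ carries one graph onto the other.

\begin{conjecture}[Aubry, McGuire and Rodier \cite{AMR}]
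Every exceptional APN function is CCZ-equivalent to a Gold or a Kasami
function.
\end{conjecture}

The usual approach to this conjecture, due to Rodier \cite{Rodier09}, is to
study the factors of the symmetric polynomial
\[
\phi_f(x,y,z)=\frac{f(x)+f(y)+f(z)+f(x+y+z)}{A},
\qquad A=(x+y)(y+z)(z+x).
\]
We write $\phi_i$ for $\phi_f$ when $f=x^i$. It has coefficients in $\F_2$ and
is zero or homogeneous of degree $i-3$.

This paper is about the degrees $4e$ for which $\phi_e$ is absolutely
irreducible. This holds, for instance, for every $e>3$ with
$e\equiv3\pmod 4$ (Janwa, McGuire and Wilson \cite{JMW}). We first recall the
earlier results in these degrees.

\section{The state of the art}

The results of this section are quoted for comparison, and our proof does not
rely on them. The first concerns degrees not divisible by $4$.

\begin{theorem}[Aubry, McGuire and Rodier \cite{AMR}]\label{thm:AMR}
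A polynomial is not exceptional APN if its degree is odd and is neither a Gold
nor a Kasami exponent. The same holds if its degree is twice an odd number and
it has a term of odd degree greater than $1$.
\end{theorem}

For degrees divisible by $4$, Rodier obtained a necessary condition.

\begin{theorem}[Rodier \cite{Rodier11}]\label{thm:Rodier}
If $f\in\F_q[x]$ is exceptional APN of degree $4e$ with $e\equiv3\pmod4$, then
$\phi_f$ is divisible by $A+R$ for some symmetric polynomial
$R\in\F_{q^3}[x,y,z]$ of degree at most $2$.
\end{theorem}

Caullery \cite{Caullery} extended Theorem~\ref{thm:Rodier} to every $e$ with
$\phi_e$ absolutely irreducible, and deduced Theorem~\ref{thm:main} below. He
determines the four coefficients of $R$ by comparing eight homogeneous
components of a factorization of $\phi_f$ and solving the resulting equations
over $\F_{q^3}$. A dimension count then shows that, up to affine terms, $f$ is
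a polynomial in an additive polynomial $L$ of degree $4$. He concludes with
Theorem~\ref{thm:AMR}, which rests on \cite{HM}. This is the only earlier
proof of Theorem~\ref{thm:main} that we know.

Later, Aubry, Herbaut and Issa \cite{AHI} treated certain degrees
$2^i(2^j+1)$, which lie outside Caullery's theorem, when the second leading
coefficient is nonzero. Agrinsoni, Janwa and Delgado refer in \cite{AJD} to
further work of theirs on even degrees, which we have not seen.

\section{The main result}

We give a new proof of the following statement.

\begin{theorem}[Caullery \cite{Caullery}]\label{thm:main}
Let $e>3$ be an integer such that $\phi_e$ is absolutely irreducible. Then no
polynomial of degree $4e$ in $\F_q[x]$ is exceptional APN.
\end{theorem}

The plan of writing $f$ as a polynomial in $L$ is Caullery's, but we carry it
out without the polynomial $R$. We first count multiplicities at infinity to
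find a large factor $Q$ of $\phi_f$ (Proposition~\ref{prop:factor}). This
count condenses the Galois arguments of \cite[Section~2]{AMR} and
\cite[Section~5]{Rodier11}.

The new step is Lemma~\ref{lem:gap}. Restriction to a plane on which two
variables are equal is a familiar tool \cite{AMR,Caullery,DJ}. We restrict $Q$
to \emph{all} the parallel planes $x+y=c$, and find that $f(x+c)+f(x)$ is
either constant or of degree exactly $4e-4$. Its coefficient of $x^{4e-4}$ is
$L(c)$, so it is constant whenever $L(c)=0$. The decomposition of $f$ follows
at once.

From now on $e$ is as in Theorem~\ref{thm:main}.

\section{The divisibility condition}

For a nonzero polynomial $P$, let $P^*$ be its homogeneous component of
highest degree, so that $(PQ)^*=P^*Q^*$. Squaring the numerator of $\phi_i$
gives $\phi_{2i}=A\phi_i^2$. Hence, as in \cite{AMR}, if $f$ is monic of
degree $re$ with $r\in\{1,2,4\}$, then
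\begin{equation}\label{eq:top}
\phi_f^*=\phi_{re}=A^{r-1}\phi_e^{\,r}.
\end{equation}

For $c\in\Fbar$, let $f_c(x)$ be the value at $t=c$ of the polynomial
$(f(x+t)+f(x))/t$. Thus $cf_c(x)=f(x+c)+f(x)$, and $f_0$ is the derivative
$f'$. Substituting $y=x+t$ in the definition of $\phi_f$, cancelling $t$ and
then setting $t=c$, we get
\begin{equation}\label{eq:slice}
f_c(x)+f_c(z)=(x+z)(x+z+c)\,\phi_f(x,x+c,z).
\end{equation}
For $f=x^e$ with $e$ odd and $c=0$, this is the known formula (see \cite{DJ})
\begin{equation}\label{eq:diag}
\phi_e(x,x,z)=\frac{x^{e-1}+z^{e-1}}{(x+z)^2}.
\end{equation}

The next two lemmas are also known, and we include their proofs. The first is
contained in \cite{AMR,JW}, and the second is Rodier's criterion
\cite{Rodier09}.

\begin{lemma}\label{lem:e}
The integer $e$ is odd, and $e-1$ is not a power of $2$.
\end{lemma}

\begin{proof}
If $e$ is even, then $\phi_e=A\phi_{e/2}^2$ is zero or reducible. If
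$e=2^j+1$, put $a=x+y$ and $b=x+z$. Then
$\phi_e=(a^{2^j}b+ab^{2^j})/(ab(a+b))$ is a form of degree $e-3\geq2$ in the
two variables $a,b$, so it splits into linear factors over $\Fbar$.
\end{proof}

\begin{lemma}\label{lem:criterion}
If $f\in\F_q[x]$ is exceptional APN and $f'$ is not constant, then $\phi_f$
has no absolutely irreducible factor in $\F_q[x,y,z]$.
\end{lemma}

\begin{proof}
Let $P$ be such a factor. By the Lang--Weil estimate \cite{LW}, an absolutely
irreducible polynomial in $\F_q[x,y,z]$ has $q^{2n}+O(q^{3n/2})$ zeros in
$\F_{q^n}^3$ as $n\to\infty$. By \eqref{eq:slice} with $c=0$ we have
$\phi_f(x,x,z)\ne0$. Since $\phi_f$ is symmetric, $P$ vanishes identically on
none of the three planes that form $A=0$, so only $O(q^n)$ of its zeros lie on
them. For every large $n$, therefore, $\phi_f$ has a zero
$(x,y,z)\in\F_{q^n}^3$ with $x,y,z$ distinct. Then $x$, $y$ and $z$ are three
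solutions $X$ of $f(X+a)+f(X)=f(x)+f(y)$, where $a=x+y\neq0$. So $f$ is not
APN on $\F_{q^n}$ for any large $n$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:factor}
Let $f\in\F_q[x]$ be monic and exceptional APN, of degree $re$ with
$r\in\{1,2,4\}$, and suppose that $f'$ is not constant. Then $r=4$, and
$\phi_f$ has a factor $Q$ such that $Q^*$ is divisible by $\phi_e^4$ but not
by $x+y$.
\end{proposition}

\begin{proof}
Write $\phi_f=P_1\cdots P_s$ with each $P_i$ irreducible over $\F_q$,
repetitions being allowed. Let $\alpha_i$ and $\beta_i$ be the multiplicities
of $x+y$ and of $\phi_e$ in $P_i^*$. Since $\phi_e$ is absolutely irreducible
of degree at least $2$, it is prime to $A$, and \eqref{eq:top} gives
\[
\sum_i\alpha_i=r-1,\qquad \sum_i\beta_i=r.
\]
Up to a constant, $P_i$ is the product of the $n_i$ Galois conjugates of an
irreducible polynomial over $\Fbar$, and $n_i\geq2$ by
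Lemma~\ref{lem:criterion}. Conjugation fixes $x+y$ and $\phi_e$, so all the
conjugates contribute equally to $\alpha_i$, and likewise to $\beta_i$. Hence
$n_i$ divides both $\alpha_i$ and $\beta_i$. In particular, no $\alpha_i$ and
no $\beta_i$ equals $1$.

This excludes $r=1$ and $r=2$. So $r=4$ and $\sum\alpha_i=3$, which forces one
of the $\alpha_i$, say $\alpha_1$, to be $3$ and the others to be $0$. Then
$n_1=3$, so $\beta_1$ is $0$ or $3$. If it were $3$, another $\beta_i$ would
equal $1$. Thus $\beta_1=0$, and we take $Q=P_2\cdots P_s$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $f$ be as in Proposition~\ref{prop:factor}. For every $c\in\Fbar$, the
polynomial $f_c$ is constant or has degree exactly $4e-4$.
\end{lemma}

\begin{proof}
Suppose that $f_c$ has degree $N\geq1$. By \eqref{eq:slice}, $Q(x,x+c,z)$
divides $f_c(x)+f_c(z)$. The form $Q^*(x,x,z)$ is nonzero because $x+y$ does
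not divide $Q^*$, so it is the highest component of $Q(x,x+c,z)$, whatever the
value of $c$. It therefore divides $x^N+z^N$, and so does its factor
$\phi_e(x,x,z)^4$. Using \eqref{eq:diag} and setting $z=1$, we find that
\[
\frac{(x^{e-1}+1)^4}{(x+1)^8}\quad\text{divides}\quad x^N+1 .
\]
By Lemma~\ref{lem:e} we can write $e-1=2^j\ell$ with $\ell>1$ odd. A primitive
$\ell$-th root of unity is different from $1$, so it is a root of multiplicity
$2^{j+2}$ of the polynomial on the left. Every root of $x^N+1$ has order
dividing $N$, and its multiplicity is the largest power of $2$ dividing $N$.
Hence $N$ is a multiple of $2^{j+2}\ell=4e-4$. As $N<4e<2(4e-4)$, we get
$N=4e-4$.
\end{proof}

\section{CCZ-equivalence}

We now pass from $f$ to a polynomial of degree $e$.

\begin{proposition}\label{prop:decomp}
Let $f$ be as in Proposition~\ref{prop:factor}. Then $f=g(L)+u$ with
$g,L,u\in\F_q[x]$, where $\deg g=e$, $L$ is additive and $\deg u\leq2$.
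\end{proposition}

\begin{proof}
Put $d=4e$ and $f=\sum_{i=0}^d a_ix^i$. Lemma~\ref{lem:gap} with $c=0$ shows
that $f'$ has degree $d-4$, so $a_{d-1}=0$ and $a_{d-3}\neq0$. Thus
\[
f(x+c)=(x^4+c^4)^e+a_{d-2}(x^2+c^2)^{2e-1}+a_{d-3}(x+c)^{4e-3}+\cdots,
\]
where the exponents $e$, $2e-1$ and $4e-3$ are odd. The coefficient of
$x^{d-4}$ in $f(x+c)+f(x)$ is therefore $L(c)$, where
\[
L(x)=x^4+a_{d-2}x^2+a_{d-3}x
\]
(this coefficient also appears in \cite[Proposition~2.1]{AHI}). The polynomial
$L$ is additive, and it has four distinct roots in $\Fbar$ since
$L'=a_{d-3}\ne0$. By Lemma~\ref{lem:gap}, $f(x+c)+f(x)=cf_c(x)$ is constant
for each of these roots $c$.

Expand $f$ in base $L$, that is, write $f=\sum_{i=0}^e u_iL^i$ with
$u_i\in\F_q[x]$ of degree at most $3$ and $u_e=1$. For a root $c$ of $L$ we
have $L(x+c)=L(x)$, hence
\[
f(x+c)+f(x)=\sum_{i=0}^e\bigl(u_i(x+c)+u_i(x)\bigr)L(x)^i .
\]
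The left side is constant, and expansions in base $L$ are unique in
$\Fbar[x]$. So $u_i(x+c)=u_i(x)$ for $i\geq1$, and $u_0(x+c)+u_0(x)$ is
constant. For $i\geq1$, the polynomial $u_i$ thus takes the value $u_i(0)$ at
four points, and is constant. Moreover $u_0$ has no term $\lambda x^3$ with
$\lambda\neq0$, since the coefficient of $x^2$ in $u_0(x+c)+u_0(x)$ is
$\lambda c$ and we may choose $c\neq0$. Take $g=\sum_{i=1}^e u_ix^i$ and
$u=u_0$.
\end{proof}

To finish we need only the simplest cases of CCZ-equivalence. It is immediate
from the definition that the APN property on $K$ is unchanged if one adds a
polynomial of degree at most $2$, or composes on either side with an additive
permutation of $K$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, choose an exceptional APN polynomial $f\in\F_q[x]$ whose
degree lies in $\{e,2e,4e\}$ and is as small as possible. We may take $f$
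monic.

Suppose that $f'$ is constant. Then $f=h^2+a_1x$ with $h\in\F_q[x]$ and
$a_1\in\F_q$. As $e$ is odd, $\deg f$ is $2e$ or $4e$, so $\deg h$ is $e$ or
$2e$. Squaring is an additive permutation of every finite extension of $\F_q$,
so $h$ is exceptional APN. This contradicts the choice of $f$.

Hence $f'$ is not constant. By Propositions~\ref{prop:factor} and
\ref{prop:decomp}, $f$ has degree $4e$ and $f=g(L)+u$. Let $K$ be any of the
infinitely many extensions with more than two elements on which $f$, and hence
$g(L)$, is APN. Then $L$ has no nonzero root $c$ in $K$, since otherwise every
$x\in K$ would satisfy $g(L(x+c))+g(L(x))=0$. So $L$ is an additive
permutation of $K$, and $g$ is APN on $K$. Thus $g$ is exceptional APN of
degree $e$, which again contradicts the choice of $f$.
\end{proof}

\begin{remark}
For $e=3$ we have $\phi_3=1$, and the root of unity used in
Lemma~\ref{lem:gap} is not available. The theorem is indeed false in that
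case: there are exceptional APN polynomials of degree $12$
\cite{AMR,Rodier11}.
\end{remark}

\end{document}
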